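# The Cofinality Spectrum of the Symmetric Group on a Singular Cardinal

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a group $H$ which is not finitely generated, let $CF(H)$ be the set of regular cardinals $\theta$ such that some increasing $\theta$-sequence of proper subgroups has union $H$. This is the *cofinality spectrum* of $H$, and its minimum $c(H)$ is the *cofinality* of $H$.

Macpherson and Neumann [MN] showed that $c(\mathrm{Sym}(\kappa))>\kappa$ for every infinite $\kappa$. For regular $\kappa$, Sharp and Thomas [ST1, ST2] showed that the cofinality can be forced to be any regular cardinal above $\kappa$. Shelah and Thomas [ShT] went on to prescribe the whole spectrum when $\kappa=\omega$, and Friedman and Zdomskyy [FZ] obtained $c(\mathrm{Sym}(\kappa))=\kappa^{++}$ at a measurable cardinal.

The uniformization principle behind [ST2] is false at singular cardinals, and Sharp and Thomas asked there whether $c(\mathrm{Sym}(\kappa))>\kappa^+$ is consistent for singular $\kappa$. To our knowledge, the question has remained open. We shall answer it for every singular cardinal, without using large cardinals.

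**Theorem 1.1.** *Let $V\vDash GCH$, let $\kappa$ be singular, and let $\theta\le\lambda$ be regular cardinals above $\kappa$. Then $c(\mathrm{Sym}(\kappa))=\theta$ and $2^\kappa=\lambda$ in some cofinality-preserving generic extension.*

There is less freedom at strong limit cardinals. In contrast with the regular case, cardinal arithmetic alone can imply that the cofinality exceeds $\kappa^+$. The following result is proved in Section 2.

**Theorem 1.2.** *Let $\kappa$ be a singular strong limit cardinal of uncountable cofinality, and let $1\le n<\omega$. If $2^\kappa=\kappa^{+n}$ and $\{\mu<\kappa\mid 2^\mu\le\mu^{+n}\}$ is stationary, then $c(\mathrm{Sym}(\kappa))=\kappa^{+n}$.*

Theorem 1.1 is the case $C=\{\theta,\lambda\}$ of our main theorem, which is proved in Section 3. It extends the main theorem of [ShT] to all singular cardinals. By a *limit point* of $C$ we mean an infinite cardinal $\mu=\sup(C\cap\mu)$.

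**Theorem 1.3.** *Let $V\vDash GCH$, let $\kappa$ be singular, and let $C$ be a set of regular cardinals above $\kappa$ with the following properties.*

(1.4)
- (a) *$C$ has a largest element $\lambda$.*
- (b) *Every inaccessible limit point of $C$ belongs to $C$.*
- (c) *The successor of every singular limit point of $C$ belongs to $C$.*

*Then there is a cofinality-preserving notion of forcing $\mathbb P$ such that*
$$V^{\mathbb P}\vDash CF(\mathrm{Sym}(\kappa))=C\text{ and }2^\kappa=\lambda.$$

For spectra of size at most $\kappa$, this yields an exact characterisation.

**Corollary 1.5.** *Assume $V=L$. Let $\kappa$ be singular, and let $C$ be a nonempty set of at most $\kappa$ regular cardinals. Then $CF(\mathrm{Sym}(\kappa))=C$ in some cofinality-preserving generic extension if and only if $\min C>\kappa$ and $\mu^+\in C$ for every limit point $\mu$ of $C$.*

When $\lambda>\kappa^+$, the cardinal $\kappa$ is not a strong limit in our extension. This cannot be avoided without large cardinals, since $c(\mathrm{Sym}(\kappa))\le 2^\kappa$. We do not try to realise arbitrary spectra at strong limit cardinals, but in Section 4 we shall find the exact strength of the Sharp–Thomas problem in that setting.

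**Theorem 1.6.** *The following statements are equiconsistent.*
- (a) *There is a measurable cardinal $\kappa$ of Mitchell order $\kappa^{++}$.*
- (b) *There is a singular strong limit cardinal $\kappa$ with $c(\mathrm{Sym}(\kappa))>\kappa^+$.*
- (c) *$\aleph_\omega$ is a strong limit cardinal and $c(\mathrm{Sym}(\aleph_\omega))=\aleph_{\omega+2}$.*

In forcing, $q\le p$ means that $q$ is the stronger condition. A notion of forcing is *$\mu$-closed* if decreasing sequences of length less than $\mu$ have lower bounds. A *moiety* of an infinite set $\Omega$ is a subset $X$ with $|X|=|\Omega\smallsetminus X|$. It is *full* for $H\le\mathrm{Sym}(\Omega)$ if every permutation of $X$ extends to an element of $H$. Besides the inequality $c(\mathrm{Sym}(\kappa))>\kappa$, we need one fact from group theory ([MN, Lemma 2.4]; see also [Ber]).

(1.7) *If $H\le\mathrm{Sym}(\Omega)$ has a full moiety, then $H$ and one further element generate $\mathrm{Sym}(\Omega)$. Hence no member of a chain of proper subgroups with union $\mathrm{Sym}(\Omega)$ has a full moiety.*

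## 2. Some results in ZFC

We begin by replacing permutations with arbitrary functions. Fix a bijection $\langle\ ,\ \rangle:\kappa\times\kappa\to\kappa$, and write $\langle x,y,z\rangle=\langle x,\langle y,z\rangle\rangle$.

**Definition 2.1.** A *$\theta$-filtration* is an increasing sequence $\langle A_\xi\mid\xi<\theta\rangle$ of proper subsets of ${}^\kappa\kappa$, with union ${}^\kappa\kappa$, such that if $f,g\in A_\xi$, then $g\circ f$ and $x\mapsto\langle f(x),g(x)\rangle$ belong to $A_\xi$.

**Lemma 2.2.** *If $\theta\in CF(\mathrm{Sym}(\kappa))$, then there is a $\theta$-filtration.*

*Proof.* Regard $\kappa$ as a moiety of a set $\Omega$, and let $\langle H_\xi\mid\xi<\theta\rangle$ be a chain of proper subgroups with union $\mathrm{Sym}(\Omega)$. Every injection between subsets of $\kappa$ extends to a permutation of $\Omega$. Let $I_\xi$ consist of those which extend to an element of $H_\xi$. Then $I_\xi$ is closed under composition, inversion and restriction.

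A *rearrangement* is a map $t(\bar x)\mapsto t'(\bar x)$, where $t$ and $t'$ are terms in the pairing function with the same variables. There are only countably many, so we can assume that they all lie in $I_0$. For $f\in{}^\kappa\kappa$, let $f^\sharp$ be the injection $\langle x,z\rangle\mapsto\langle x,fx,z\rangle$. Put $A_\xi=\{f\mid f^\sharp\in I_\xi\}$. These sets increase and have union ${}^\kappa\kappa$.

Let $f,g\in A_\xi$. Each arrow below is a rearrangement or one of $f^\sharp$, $g^\sharp$, $(f^\sharp)^{-1}$. (The first line is Bennett's device for erasing an intermediate result [Ben].)
$$\langle x,z\rangle\mapsto\langle x,fx,z\rangle\mapsto\langle fx,\langle x,z\rangle\rangle\mapsto\langle fx,gfx,\langle x,z\rangle\rangle\mapsto\langle x,fx,\langle gfx,z\rangle\rangle\mapsto\langle x,gfx,z\rangle,$$
$$\langle x,z\rangle\mapsto\langle x,gx,z\rangle\mapsto\langle x,fx,\langle gx,z\rangle\rangle\mapsto\langle x,\langle fx,gx\rangle,z\rangle.$$
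Thus $A_\xi$ has both closure properties. If $A_\xi={}^\kappa\kappa$, then for each $\pi\in\mathrm{Sym}(\kappa)$ the map
$$\langle x,0\rangle\mapsto\langle x,\pi x,0\rangle\mapsto\langle\pi x,x,0\rangle\mapsto\langle\pi x,0\rangle$$
lies in $I_\xi$, the last arrow being the inverse of $(\pi^{-1})^\sharp$. So $H_\xi$ has a full moiety, contrary to (1.7). ∎

We also apply this language to functions between other sets of size at most $\kappa$. We identify these sets with subsets of $\kappa$, using the pairing function for products, and write $f\in A_\xi$ if some extension of $f$ lies in $A_\xi$. Then $A_\xi$ is closed under substitution of functions of several variables. Since $\theta>\kappa$ is regular, we can put any $\kappa$ given functions into $A_0$ by discarding an initial segment of the filtration. We always do this for the identity, the projections and the constants.

Now let $\kappa$ be singular, let $\rho=cf(\kappa)$, and let $\langle\kappa_i\mid i<\rho\rangle$ be increasing and cofinal in $\kappa$, with $\kappa_0>\rho$. For $\alpha<\kappa$, let $k(\alpha)$ be the least $i$ with $\alpha<\kappa_i$. Call $f\in{}^\kappa\kappa$ *tame* if $f[\kappa_i]\subseteq\kappa_i$ for all $i<\rho$.

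**Lemma 2.3.** *If $\theta>\kappa$ is regular, then no member of a $\theta$-filtration contains all the tame functions.*

*Proof.* Fix an injection $\iota:\rho\times\kappa\to\kappa$ with $\iota(i,\alpha)\ge\kappa_i$. We can assume that $\iota\in A_0$. Given $f\in{}^\kappa\kappa$, let $f_0(\alpha)=k(f(\alpha))$. Let $f_1(\iota(i,\alpha))=f(\alpha)$ whenever $f(\alpha)<\kappa_i$, and let $f_1$ be zero elsewhere. Then $f_0$ and $f_1$ are tame, and $f(\alpha)=f_1(\iota(f_0(\alpha),\alpha))$. ∎

*Proof of Theorem 1.2.* Take $\langle\kappa_i\mid i<\rho\rangle$ to be a continuous sequence of cardinals. A family of functions on an unbounded subset of $\rho$ is *almost disjoint* if any two of its members agree only on a bounded set. We use the standard bound from the combinatorial proof of Silver's theorem (see [BP], [GH]). If $T\subseteq\rho$ is stationary, $m<\omega$, and $|Y_i|\le\kappa_i^{+m}$ for $i\in T$, then every almost disjoint subset of $\prod_{i\in T}Y_i$ has size at most $\kappa^{+m}$. As $2^\rho<\kappa$, this has the following consequence.

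(2.4) *If $\mathcal E\subseteq\prod_{i\in T}\kappa_i^{+(m+1)}$ is almost disjoint and $g$ lies in the same product, then at most $\kappa^{+m}$ members of $\mathcal E$ are $\le g$ on a stationary set.*

Suppose that $\theta<\kappa^{+n}$ lies in $CF(\mathrm{Sym}(\kappa))$, and take a $\theta$-filtration. For $\delta<\kappa$, fix a bijection $e_\delta:\delta\to|\delta|$. We can assume that $A_0$ contains the maps $(\delta,\alpha)\mapsto e_\delta(\alpha)$ and $(\delta,\alpha)\mapsto e_\delta^{-1}(\alpha)$, as well as the $\kappa$ functions from subsets of $\rho$ to bounded subsets of $\kappa$.

**Claim 2.5.** *Let $T\subseteq\rho$ be stationary, $m<\omega$ and $\xi<\theta$. If $m>0$, assume that $A_\xi$ includes an almost disjoint subset of $\prod_{i\in T}\kappa_i^{+m}$ of size $\kappa^{+m}$. Then for each $g\in\prod_{i\in T}\kappa_i^{+m}$, there is a stationary $T'\subseteq T$ with $g\restriction T'\in A_\xi$.*

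*Proof of Claim 2.5.* If $m=0$, then $g$ is bounded on a stationary set by Fodor's theorem.

Assume the claim for $m$, and let $\mathcal E\subseteq A_\xi$ witness the hypothesis for $m+1$. Choose $\mathcal E_0\subseteq\mathcal E$ of size $\kappa^{+m}$ if $m>0$, and let $\mathcal E_0=\emptyset$ otherwise. By (2.4), some $h\in\mathcal E$ exceeds each member of $\mathcal E_0\cup\{g\}$ outside a nonstationary set. After shrinking $\mathcal E_0$ without changing its size, we can assume that all these inequalities hold on one stationary set $T_0$.

For $u\in\mathcal E_0\cup\{g\}$ and $i\in T_0$, let $u'(i)=e_{h(i)}(u(i))<\kappa_i^{+m}$. The functions $u'$, for $u\in\mathcal E_0$, are almost disjoint and lie in $A_\xi$. By induction, $g'\restriction T'\in A_\xi$ for some stationary $T'\subseteq T_0$. Since $g(i)=e_{h(i)}^{-1}(g'(i))$, the claim follows. ∎

Let $T=\{i\mid 2^{\kappa_i}\le\kappa_i^{+n}\}$, and choose injections $d_i:{}^{\kappa_i}\kappa_i\to\kappa_i^{+n}$ for $i\in T$. For tame $f$, put $f^*(i)=d_i(f\restriction\kappa_i)$. We can assume that $A_0$ contains the partial map $(i,\delta,\alpha)\mapsto d_i^{-1}(\delta)(\alpha)$ and, for each unbounded $T'\subseteq T$, the map $\alpha\mapsto\min(T'\smallsetminus k(\alpha))$. Then $f^*\restriction T'\in A_\xi$ implies that $f\in A_\xi$.

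The functions $f^*$ form an almost disjoint family of size $\kappa^{+n}>\theta$, so some $A_\xi$ contains $\kappa^{+n}$ of them. By Claim 2.5, this $A_\xi$ contains every tame function, contrary to Lemma 2.3. ∎

*Proof of Corollary 1.5, assuming Theorem 1.3.* Suppose that $C$ satisfies the stated condition. Since $|C|\le\kappa<\min C$, all limit points of $C$ are singular. Also $C$ has a maximum, since otherwise $(\sup C)^+\in C$. So (1.4) holds.

For the converse, we follow [ShT, Theorem 2.1]. Work in the extension, where $\min C>\kappa$ by [MN]. Let $\mu$ be a limit point of $C$, and let $\mathcal D$ be an ultrafilter on $C\cap\mu$ containing the final segments. Since $\mu$ is singular, $\prod(C\cap\mu)/\mathcal D$ has cofinality greater than $\mu$. By Jensen's covering theorem, every element of the product lies below a constructible one. Hence there is a $\mathcal D$-increasing cofinal sequence $\langle f_\xi\mid\xi<\mu^+\rangle$.

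For $\sigma\in C\cap\mu$, let $\langle H^\sigma_\zeta\mid\zeta<\sigma\rangle$ be a chain of proper subgroups with union $\mathrm{Sym}(\kappa)$. The subgroups
$$H_\xi=\{g\mid\{\sigma\mid g\in H^\sigma_{f_\xi(\sigma)}\}\in\mathcal D\}$$
form a chain with the same union. Partition $\kappa$ into moieties $X_\sigma$, for $\sigma\in C\cap\mu$. Given $\xi$, use (1.7) to choose a permutation of each $X_\sigma$ with no extension in $H^\sigma_{f_\xi(\sigma)}$. Their union is not in $H_\xi$. Thus $\mu^+\in C$. ∎

## 3. The main theorem

Let $V$, $\kappa$, $C$ and $\lambda$ be as in Theorem 1.3. If $\lambda=\kappa^+$, then the trivial forcing works, so assume that $\lambda>\kappa^+$. Let $\rho=cf(\kappa)$. Choose an increasing sequence $\langle\kappa_i\mid i<\rho\rangle$ of regular cardinals, cofinal in $\kappa$, such that $\kappa_0>\rho$ and $\kappa_i>\nu_i^+$ for $0<i<\rho$, where
$$\nu_0=1,\qquad\nu_{i+1}=\kappa_i,\qquad\nu_i=(\sup_{j<i}\kappa_j)^+\ \text{ for limit }i\le\rho.$$
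In particular, $\nu_\rho=\kappa^+$. Tameness and the function $k$ refer to this sequence.

Here is the plan. We adjoin generic functions $h_\gamma$. Given a filtration of forbidden length, we arrange that $h_{\gamma_\xi}\in A_\xi$ and pick tame functions $f_\xi\notin A_\xi$. We then find two functions $Q$ and $R$ such that, for unboundedly many $\xi$,
$$f_\xi(\alpha)=R(\alpha,h_{\gamma_\xi}(\alpha,Q(\alpha)))\quad\text{for all }\alpha<\kappa.\tag{3.1}$$
This is absurd as soon as $Q,R\in A_\xi$.

To preserve cardinals, we divide the forcing into $\rho$ levels. Level $i$ handles only functions into $\kappa_i$ which are adjoined by the levels $\ge i$. Lemma 3.10 will split an arbitrary tame function into pieces of this kind, all of which can be evaluated by one application of $h_{\gamma_\xi}$.

To control the lengths of chains, we borrow the iteration with restricted memory from [ShT, Section 3], which in turn uses the method of [Sh]. As in [ShT], let $\mathcal F$ be the set of $t\in\prod_{\sigma\in C}\sigma$ such that $\{\sigma\in C\cap\mu\mid t(\sigma)\ne0\}$ is bounded in $\mu$ for every inaccessible limit point $\mu$ of $C$. Order $\mathcal F$ pointwise.

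**Lemma 3.2.** *We have $|\mathcal F|\le\lambda$, and every subset of $\mathcal F$ of size less than $\min C$ is bounded. If $\theta>\kappa$ is regular and $\theta\notin C$, then every $\theta$-sequence in $\mathcal F$ has a bounded subsequence of length $\theta$.*

*Proof.* If $\sigma\in C$, then each $t\in\mathcal F$ is zero on $C\cap[\sigma',\sigma)$ for some $\sigma'<\sigma$. So there are at most $\sigma^{<\sigma}=\sigma$ restrictions of members of $\mathcal F$ to $C\cap(\sigma+1)$. This gives the first assertion, and pointwise suprema give the second.

By (1.4)(b) and (c), the set $C\cap\theta$ is empty or has a maximum. Hence $\theta$ terms of the given sequence agree on $C\cap\theta$. Their pointwise supremum lies in $\mathcal F$. ∎

The forcing depends on parameters $t_\beta\in\mathcal F$ and $\pi_{\beta,i}$, for $\beta<\lambda$ and $i<\rho$. Put $m_\beta=\{\gamma<\beta\mid t_\gamma\le t_\beta\}$. Call $b\subseteq\lambda$ *closed* if $m_\beta\subseteq b$ for all $\beta\in b$. Each $m_\beta$ is closed, as is each ordinal $\le\lambda$.

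**Definition 3.3.** A *condition* is a sequence $p=\langle a_i,q_i,y_i\mid i<\rho\rangle$ satisfying (a)–(c) below. Conditions are ordered by coordinatewise reverse inclusion.

(a) $a_i$ is a partial function from $\lambda\times\kappa\times\kappa_i$ to $\kappa_i$; $q_i$ is a partial function from $\lambda\times\kappa$ to $\kappa_i$; and $y_i\subseteq\{(\beta,\gamma)\mid\beta<\lambda,\ \gamma\in m_\beta\}$. All three have size less than $\kappa_i$.

The members of $\operatorname{dom}a_i$, $\operatorname{dom}q_i$ and $y_i$ are the *entries* of $p$ at *level* $i$. The *index* of an entry is its first coordinate. For closed $b$ and $i\le\rho$, let $p\restriction(b,i)$ be the part of $p$ with indices in $b$ and levels $\ge i$. Let $\mathbb P(b,i)$ be the set of conditions with $p=p\restriction(b,i)$. The parameter $\pi_{\beta,i}$ is a $\mathbb P(m_\beta,i)$-name for a function from $m_\beta\times\kappa$ to $\kappa_i$.

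A triple $(\beta,\alpha,\gamma)$ is *active* at level $i$ if $(\beta,\alpha)\in\operatorname{dom}q_i$ and $(\beta,\gamma)\in y_i$. Its *cell* is $(\gamma,\alpha,q_i(\beta,\alpha))$.

(b) The cell of every triple active at level $i$ lies in $\operatorname{dom}a_i$. The value of $a_i$ there is called the *label* of the triple.

(c) If $(\beta,\alpha,\gamma)$ and $(\beta,\alpha,\gamma')$ are active at level $i$ and have the same label, then $p\restriction(m_\beta,i)$ forces in $\mathbb P(m_\beta,i)$ that $\pi_{\beta,i}(\gamma,\alpha)=\pi_{\beta,i}(\gamma',\alpha)$.

Since $m_\beta\subseteq\beta$, this defines the conditions with indices below $\delta$ by recursion on $\delta\le\lambda$. The restrictions $p\restriction(b,i)$ of a condition are conditions. We write $\mathbb P(b)=\mathbb P(b,0)$ and $\mathbb P=\mathbb P(\lambda)$. The next three lemmas hold for any choice of parameters, and for any initial segment of the construction.

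**Lemma 3.4.** *Let $b\subseteq b'$ be closed, and let $j\le i\le\rho$.*

1. *If $p\in\mathbb P(b',j)$, $r\in\mathbb P(b,i)$ and $r\le p\restriction(b,i)$, then $p\cup r\in\mathbb P(b',j)$. Hence $\mathbb P(b,i)$ is a complete suborder of $\mathbb P(b',j)$.*
2. *The union of a decreasing sequence of conditions is a condition, provided that it obeys the size bounds. Hence $\mathbb P(b,i)$ is $\kappa_i$-closed for $i<\rho$.*
3. *A condition can be extended by giving $a_i$ any value at any new point. It can also be extended so that $\operatorname{dom}q_i$ contains a given $(\beta,\alpha)$.*
4. *If $\gamma\in m_\beta$ is not an index of $p$, then $p$ has an extension with $(\beta,\gamma)\in y_l$ for all $l<\rho$.*

*Proof.* In (1) and (2), two triples as in 3.3(c) are already active together in one of the conditions being united. So (b) holds, and (c) follows by induction on $\beta$.

The first part of (3) is clear. For the second, if $q_i(\beta,\alpha)$ is undefined, set it equal to some $\varepsilon<\kappa_i$ which is not the third coordinate of any member of $\operatorname{dom}a_i$. Then give distinct values to the cells $(\gamma,\alpha,\varepsilon)$ with $(\beta,\gamma)\in y_i$.

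For (4), the cells of the new active triples at level $l$ are unused. Give them values outside $\operatorname{ran}a_l$. ∎

Call $p$ *determined* if, whenever $(\beta,\alpha,\gamma)$ is active at a level $i$, the condition $p\restriction(m_\beta,i)$ decides $\pi_{\beta,i}(\gamma,\alpha)$. The decided value is the *colour* of the triple.

Determined conditions are dense in $\mathbb P(b)$. Indeed, by 3.4(1) and (2), we can decide the fewer than $\kappa_i$ values currently needed at level $i$ while changing only the levels $\ge i$. Do this for each $i<\rho$ in turn, and repeat the whole process $\omega$ times. The required unions are conditions because $\rho<\kappa_0$.

**Lemma 3.5.** *Let $b$ be closed and $0<i\le\rho$. Suppose that $p_\zeta\in\mathbb P(b)$ is determined for each $\zeta<\nu_i^+$, and that $r\in\mathbb P(b,i)$ extends every $p_\zeta\restriction(b,i)$. Then there are $\zeta\ne\eta$ and $s\in\mathbb P(b)$ with $s\le p_\zeta,p_\eta$ and $s\restriction(b,i)=r$.*

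*Proof.* Let $X_\zeta$ be the set of first and second coordinates of the entries of $p_\zeta$ at levels below $i$. Then $|X_\zeta|<\nu_i$, and $\nu_i^{<\nu_i}=\nu_i$. At these levels, all third coordinates, values and colours are less than $\nu_i$.

Apply the $\Delta$-system lemma and count isomorphism types. We obtain $p=p_\zeta$ and $p'=p_\eta$, with $\zeta\neq\eta$ and associated sets $X$ and $X'$, and a bijection $\varphi:X\to X'$ such that:

- $\varphi$ is the identity on $X\cap X'$;
- applying $\varphi$ to first and second coordinates carries the part of $p$ below level $i$ onto that of $p'$, preserving third coordinates, the values of $a_j$ and $q_j$, and the colours of active triples.

In particular, an entry of $p$ below level $i$ whose first two coordinates lie in $X'$ is also an entry of $p'$, with the same value, and symmetrically. So $p\cup p'\cup r$ satisfies 3.3(a).

Consider a triple $(\beta,\alpha,\gamma)$ which is active in this union at a level $j<i$, but is active in neither $p$ nor $p'$. By symmetry, we can assume that $(\beta,\alpha)$ comes only from $p$ and that $(\beta,\gamma)$ comes only from $p'$. Then $\beta\in X\cap X'$, and so $\alpha\notin X'$ and $\gamma\notin X$. Therefore the cell of the triple is used by neither condition. At level $j$ there are fewer than $\kappa_j$ such cells. Give them distinct values which occur in the range of $a_j$ in neither condition. Let $s$ be the result of doing this for all $j<i$.

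It remains to check 3.3(c), which we do by induction on $\beta$. At levels $\ge i$, it is inherited from $r$. Suppose that $(\beta,\alpha,\gamma)$ and $(\beta,\alpha,\gamma')$ are active in $s$ at level $j<i$, with $\gamma\ne\gamma'$ and equal labels. By the choice of the new values, each triple is active in $p$ or in $p'$. If both are active in the same condition, then we are done.

So suppose that the first is active in $p$ and the second in $p'$. Then $\beta,\alpha\in X\cap X'$. Hence $(\beta,\alpha,\varphi^{-1}(\gamma'))$ is active in $p$, with the label and colour of the second triple. By 3.3(c) for $p$, the two original triples have the same colour. Since $s\restriction(m_\beta,j)$ extends the corresponding restrictions of $p$ and $p'$, it forces the required equality. ∎

**Lemma 3.6.** *Let $b$ be closed.*

1. *$\mathbb P(b)$ has the $\kappa^{++}$-c.c.*
2. *Let $0<i<\rho$ and $Y,Z\in V$. For every $\mathbb P(b)$-name $F$ for a function $Z\to[Y]^{\le\nu_i}$, there is a $\mathbb P(b,i)$-name $F'$ for a function $Z\to[Y]^{\le\nu_i}$ such that $\Vdash F(z)\subseteq F'(z)$ for all $z\in Z$.*

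*Proof.* Part (1) is Lemma 3.5 with $i=\rho$.

For (2), it suffices to show that $\mathbb P(b,i)$ forces the quotient $\{p\in\mathbb P(b)\mid p\restriction(b,i)\in\dot G\}$ to have the $\nu_i^+$-c.c. Suppose that $r$ forces that $\langle\dot p_\zeta\mid\zeta<\nu_i^+\rangle$ is an antichain in the quotient. We can take its members to be determined. Since $\nu_i^+<\kappa_i$, we can strengthen $r$ so that it decides each $\dot p_\zeta$ to be some $p_\zeta$ and extends each $p_\zeta\restriction(b,i)$. But then $r$ forces that the condition $s$ of Lemma 3.5 lies in the quotient, a contradiction. ∎

We now choose the parameters so that the following statements hold.

(3.7)
- (a) Each $t\in\mathcal F$ equals $t_\beta$ for cofinally many $\beta<\lambda$.
- (b) Suppose that $\delta<\lambda$ and that, for each $i<\rho$, $\sigma_i$ is a $\mathbb P(m_\delta,i)$-name for a function $m_\delta\times\kappa\to\kappa_i$. Then there are cofinally many $\beta>\delta$ such that $t_\beta=t_\delta$ and $\Vdash\sigma_i\subseteq\pi_{\beta,i}$ for all $i$.

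By Lemma 3.6(1) and $\lambda^{<\lambda}=\lambda>\kappa^+$, there are at most $\lambda$ sequences of nice names to consider for each $\delta$. So the usual bookkeeping achieves (3.7). Note that if $B\in[\lambda]^{<\lambda}$ and $\{t_\beta\mid\beta\in B\}$ is bounded in $\mathcal F$, then $B\subseteq m_\delta$ for some $\delta$.

If $G\subseteq\mathbb P$ is generic, put $G(b,i)=G\cap\mathbb P(b,i)$ and $G(b)=G(b,0)$. In $V[G]$, the symbols $a_i,q_i,y_i$ denote the unions of the corresponding coordinates of members of $G$. By Lemma 3.4(3), the functions $a_i$ and $q_i$ are total.

**Lemma 3.8.** *$\mathbb P$ preserves cofinalities and forces that $2^\kappa=\lambda$. Every $f\in{}^\kappa\kappa$ in $V[G]$ belongs to $V[G(m_\delta)]$ for some $\delta<\lambda$.*

*Proof.* Let $\mu<\kappa$ be regular in $V$, let $Y\in V$, and let $g:\mu\to Y$ lie in $V[G]$. We claim that $\operatorname{ran}g$ is covered by a set in $V$ which has size at most $\mu$ there. Let $i$ be least with $\mu<\kappa_i$. If $i=0$, then $g\in V$. Otherwise $\nu_i\le\mu$, because $\sup_{j<i}\kappa_j$ is singular for limit $i$. Lemma 3.6(2) gives a cover of size at most $\mu$ in $V[G(\lambda,i)]$, and an enumeration of it lies in $V$ by $\kappa_i$-closure.

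As $\kappa$ is singular, the claim shows that regular cardinals $\le\kappa^+$ stay regular. The larger ones do so by Lemma 3.6(1).

Since $\mathbb P$ adds no $\rho$-sequences from $V$, the claim also shows that the range of each $g:\kappa\to Y$ is covered by a set of size at most $\kappa$ in $V$. Given a name $\dot f$ for $f$, apply this to a function which picks, for each $\alpha$, a member of $G$ deciding $\dot f(\alpha)$. It follows that $f$ has a nice name involving at most $\kappa$ conditions. There are at most $\lambda^\kappa=\lambda$ such names, and by Lemma 3.2 each is a $\mathbb P(m_\delta)$-name for some $\delta$. Finally, the $\lambda$ functions $\alpha\mapsto a_0(\gamma,\alpha,0)$ are distinct. ∎

**Lemma 3.9.** *In $V[G]$, we have $C\subseteq CF(\mathrm{Sym}(\kappa))$.*

*Proof.* Let $\theta\in C$. For $\xi<\theta$, the set $b_\xi=\{\beta\mid t_\beta(\theta)\le\xi\}$ is closed. By Lemma 3.8, the groups $\mathrm{Sym}(\kappa)\cap V[G(b_\xi)]$ form a chain with union $\mathrm{Sym}(\kappa)$. Given $\xi$, choose $\gamma\notin b_\xi$. By Lemma 3.4(1) and (3), the function $\alpha\mapsto a_0(\gamma,\alpha,0)$ is not in $V[G(b_\xi)]$. Since it can be coded by a permutation of $\kappa$, each group in the chain is proper. ∎

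We come to the decomposition of functions into levels. Let
$$\Sigma=\bigcup_{k<\rho}\ \prod_{i\le k}\kappa_i.$$
This set has size $\kappa$, and is the same in $V$ and $V[G]$.

**Lemma 3.10.** *There is a function $D:\Sigma\to\kappa$ in $V$ with the following property. Suppose that $b$ is closed, $k<\rho$, $Z\in V$, and $\tau$ is a $\mathbb P(b)$-name for a function $Z\to\kappa_k$. Then there are $\mathbb P(b,i)$-names $\sigma_i$ for functions $Z\to\kappa_i$, for $i\le k$, such that*
$$\Vdash\tau(z)=D(\langle\sigma_i(z)\mid i\le k\rangle)\quad\text{for all }z\in Z.$$

*Proof.* Fix $k$ and work in $V$. Let $\mathcal X$ be the set of $\subseteq$-increasing sequences $x=\langle x_i\mid i\le k+1\rangle$ of nonempty sets with $|x_i|\le\nu_i$ and $x_{k+1}=\kappa_k$. In particular, $x_0$ is a singleton. We choose two kinds of injections.

- For $i\le k$ and $w\in[\kappa_k]^{\le\kappa_i}$, let $e_{i,w}$ be an injection from $[w]^{\le\nu_i}$ into $\kappa_i$.
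- For limit $l\le k$ and $w\in[\kappa_k]^{\le\nu_l}$, consider the classes of $\prod_{i<l}[w]^{\le\nu_i}$ under eventual agreement. If $\mu=\sup_{i<l}\kappa_i$, then there are at most $(\mu^+)^\mu=\mu^+=|\prod_{i<l}\kappa_i|$ classes. Let $d_{l,w}$ be an injection from the set of classes into $\prod_{i<l}\kappa_i$.

For $i\le k$, the *$i$th code* of $x\in\mathcal X$ consists of $e_{i,x_{i+1}}(x_i)$ together with the sequence of ordinals
$$d_{l,x_l}([x\restriction l])(i),\qquad l\text{ limit},\ i<l\le k.$$
There are at most $\kappa_i^\rho=\kappa_i$ possibilities, so we regard the $i$th code as an ordinal below $\kappa_i$. It depends only on $\langle x_j\mid j\ge i\rangle$, because the class $[x\restriction l]$ is determined by any final segment of $x\restriction l$.

The sequence of codes determines $x$. For suppose that $x$ and $x'$ have the same codes, and let $l\le k+1$ be least such that they agree on $[l,k+1]$. If $l=i+1$, then the injectivity of $e_{i,x_l}$ gives $x_i=x'_i$. If $l$ is a limit, then the injectivity of $d_{l,x_l}$ shows that $x$ and $x'$ agree on a final segment of $l$. Both conclusions contradict minimality, so $l=0$.

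Let $D$ send the sequence of codes of $x$ to the element of $x_0$, and let $D$ be zero on the rest of $\prod_{i\le k}\kappa_i$.

Given $\tau$, we define $\mathbb P(b,i)$-names $F_i$ by recursion in $V$. Let $F_0(z)=\{\tau(z)\}$. For $0<i\le k$, use Lemma 3.6(2) to choose $F_i$ so that
$$\Vdash\ \bigcup_{j<i}F_j(z)\subseteq F_i(z)\in[\kappa_k]^{\le\nu_i}\quad\text{for all }z\in Z.$$
Finally, let $F_{k+1}(z)=\kappa_k$.

In any generic extension, each $F_i(z)$ lies in $V$ by the closure of $\mathbb P(b,i)$. So $x^z=\langle F_i(z)\mid i\le k+1\rangle$ lies in $V$ by $\kappa_0$-closure, and thus $x^z\in\mathcal X$. All the names $F_j$ with $j\ge i$ are $\mathbb P(b,i)$-names. Hence the function which sends $z$ to the $i$th code of $x^z$ has a $\mathbb P(b,i)$-name $\sigma_i$. These names are as required. ∎

**Lemma 3.11.** *$\mathbb P$ forces that $CF(\mathrm{Sym}(\kappa))\subseteq C$.*

*Proof.* Suppose that $p^*$ forces that $\theta\in CF(\mathrm{Sym}(\kappa))\smallsetminus C$. Then $\theta$ is regular and $\kappa<\theta<\lambda$. In $V$, fix distinct ordinals $\gamma_\xi<\lambda$, for $\xi<\theta$, such that $t_{\gamma_\xi}$ is the zero function. In the extension, define $h_\gamma:\kappa\times\Sigma\to\Sigma$ by
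$$h_\gamma(\alpha,\langle\varepsilon_i\mid i\le k\rangle)=\langle a_i(\gamma,\alpha,\varepsilon_i)\mid i\le k\rangle.$$
Apply Lemma 2.2, pass to a subsequence, and apply Lemma 2.3. We obtain names such that $p^*$ forces that $\langle A_\xi\mid\xi<\theta\rangle$ is a filtration, that $h_{\gamma_\xi}\in A_\xi$, and that $f_\xi$ is a tame function outside $A_\xi$.

We claim that in $V$ there are $X\in[\theta]^\theta$, an ordinal $\delta<\lambda$, conditions $p_\xi\le p^*$ and $\mathbb P(m_\delta)$-names $\tau_\xi$ for tame functions, such that
$$\gamma_\xi\in m_\delta\quad\text{and}\quad p_\xi\Vdash f_\xi=\tau_\xi\qquad\text{for all }\xi\in X.$$
If $\theta>\kappa^+$, use Lemma 3.8 to choose $p_\xi$ and a $\mathbb P(m_{\delta_\xi})$-name $\tau_\xi$ for each $\xi$, and then apply Lemma 3.2 to $\langle t_{\delta_\xi}\mid\xi<\theta\rangle$. If $\theta=\kappa^+$, then by Lemma 3.6(1), nice names for all the $f_\xi$ involve at most $\kappa^+<\min C$ indices. So Lemma 3.2 applies again, and in this case we take $X=\theta$ and $p_\xi=p^*$.

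For each $k<\rho$, apply Lemma 3.10 to the function $(\gamma_\xi,\alpha)\mapsto\tau_\xi(\alpha)$, restricted to $\xi\in X$ and $k(\alpha)=k$. By tameness, its values lie in $\kappa_k$. For each $i$, combine the resulting names $\sigma_i$ into a name for a function on $m_\delta\times\kappa$, using zero at the remaining points. By (3.7)(b), there is a $\beta>\delta$, greater than every index of every $p_\xi$, such that $m_\delta\subseteq m_\beta$ and
$$\Vdash\tau_\xi(\alpha)=D(\langle\pi_{\beta,i}(\gamma_\xi,\alpha)\mid i\le k(\alpha)\rangle)\quad\text{for all }\xi\in X,\ \alpha<\kappa.\tag{3.12}$$
In the extension, let
$$Y=\{\xi\in X\mid p_\xi\in G\text{ and }(\beta,\gamma_\xi)\in y_i\text{ for all }i<\rho\}.$$

We claim that $p^*$ does not force $Y$ to be bounded in $\theta$. If $\theta=\kappa^+$, this follows from Lemma 3.4(4), since $p_\xi=p^*$ and each condition has at most $\kappa$ indices. Suppose that $\theta>\kappa^+$ and that the claim fails. By the $\kappa^{++}$-c.c., $p^*$ forces that $Y\subseteq\xi$ for some fixed $\xi\in X$. But $\beta$ is not an index of $p_\xi$, so adding $(\beta,\gamma_\xi)$ to every $y_i$ creates no new active triples. This gives an extension of $p_\xi$ which forces that $\xi\in Y$, a contradiction.

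Now work in an extension $V[G]$ in which $p^*\in G$ and $Y$ is unbounded. By 3.3(c), there are functions $u_i:\kappa\times\kappa_i\to\kappa_i$ such that
$$\pi_{\beta,i}(\gamma_\xi,\alpha)=u_i\big(\alpha,a_i(\gamma_\xi,\alpha,q_i(\beta,\alpha))\big)\quad\text{for all }\xi\in Y,\ \alpha<\kappa.$$
Define $Q:\kappa\to\Sigma$ and $R:\kappa\times\Sigma\to\kappa$ by
$$Q(\alpha)=\langle q_i(\beta,\alpha)\mid i\le k(\alpha)\rangle,\qquad R(\alpha,\langle v_i\mid i\le k\rangle)=D(\langle u_i(\alpha,v_i)\mid i\le k\rangle).$$
By (3.12), equation (3.1) holds for every $\xi\in Y$. For large enough $\xi\in Y$, we have $Q,R\in A_\xi$, and hence $f_\xi\in A_\xi$. This is a contradiction. ∎

Lemmas 3.8, 3.9 and 3.11 together prove Theorem 1.3.

## 4. The strong limit case

In Theorem 1.6, statement (c) implies (b), and (b) implies that the singular cardinal hypothesis fails. By Gitik [G2], this failure gives the consistency of (a). To close the circle, we shall show that (c) holds in the usual Prikry extension with interleaved collapses.

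By the work of Woodin and Gitik [G1], the following situation is consistent relative to (a).

(4.1) *$\mathcal U$ is a normal measure on $\kappa$ with ultrapower $j:V\to M$; both $V$ and $M$ satisfy $2^\kappa=\kappa^{++}$; and $K\in V$ is $M$-generic for $\mathrm{Col}(\kappa^{+3},{<}j(\kappa))^M$.*

We recall the associated forcing; see, for example, [GS, Section 2]. A *stem of length $n$* is a sequence $s=\langle c_0,\alpha_0,\dots,\alpha_{n-1},c_n\rangle$. Here $\alpha_0<\dots<\alpha_{n-1}<\alpha_n=\kappa$ are inaccessible, $c_0\in\mathrm{Col}(\omega_1,{<}\alpha_0)$ and $c_{i+1}\in\mathrm{Col}(\alpha_i^{+3},{<}\alpha_{i+1})$. An *upper part* is a function $F$ with $\operatorname{dom}F\in\mathcal U$, $F(\alpha)\in\mathrm{Col}(\alpha^{+3},{<}\kappa)$ and $[F]_{\mathcal U}\in K$. A condition $(s,F)$ is extended by strengthening its coordinates, and by appending points $\alpha\in\operatorname{dom}F$ above the stem, each followed by an extension of $F(\alpha)$.

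A generic filter $G$ yields a Prikry sequence $\langle\kappa_n\mid n<\omega\rangle$ and collapsing filters $\langle g_n\mid n<\omega\rangle$. Say that $s$ *fits* if $\alpha_i=\kappa_i$ for $i<n$ and $c_i\in g_i$ for $i\le n$. In this case $s\in V_{\kappa_n}$. (The sets $V_\alpha$ are always those of the ground model.) We use the following standard facts.

(4.2)
- (a) In $V[G]$, $\kappa=\aleph_\omega$ is a strong limit, cardinals above $\kappa$ are preserved, and $2^\kappa=\kappa^{++}$.
- (b) Each bounded subset of $\kappa$ in $V[G]$ lies in some $V[g_0\times\dots\times g_l]$.
- (c) Conditions with the same stem are compatible.
- (d) A condition $(s,F)$ of length $n$ lies in $G$ if and only if $s$ fits and, for all $m\ge n$, $\kappa_m\in\operatorname{dom}F$ and $F(\kappa_m)\in g_{m+1}$. Every upper part $F$ satisfies these last two requirements for all large $m$.

**Theorem 4.3.** *If (4.1) holds, then $V[G]\vDash c(\mathrm{Sym}(\aleph_\omega))=\aleph_{\omega+2}$.*

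*Proof.* Otherwise there is a $\kappa^+$-filtration $\langle A_\xi\mid\xi<\kappa^+\rangle$ in $V[G]$. Since $H=H(\kappa)^{V[G]}$ has size $\kappa$, we can apply the filtration to functions on $H$. We can assume that $A_0$ contains the sequence $\langle\kappa_n\mid n<\omega\rangle$, every function $\omega\to\omega$, and a set of Skolem functions for $(V_\kappa,\in)$ chosen in $V$. By putting another $\kappa$ functions into $A_0$, we can also arrange that the $\omega$-sequences in each $A_\xi$ are closed under finite changes.

For $y\in\mathcal P(V_\kappa)^V$, let $\bar y=\langle y\cap V_{\kappa_n}\mid n<\omega\rangle$.

**Claim 4.4.** *Some $A_\xi$ contains $\bar y$ for every $y\in\mathcal P(V_\kappa)^V$.*

*Proof of Claim 4.4.* Let $B_\xi$ be the set of all $j(h)(\kappa)$, where $h:\kappa\to V_\kappa$ lies in $V$ and $\langle h(\kappa_n)\mid n<\omega\rangle\in A_\xi$. By Łoś's theorem, $\kappa+1\subseteq B_\xi\prec j(V_\kappa)$. Functions which agree modulo $\mathcal U$ agree at almost all $\kappa_n$. Hence $y\in B_\xi$ if and only if $\bar y\in A_\xi$.

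It follows that some $B=B_\xi$ contains $\kappa^{++}$ subsets of $V_\kappa$. By (4.1), $M$ computes $\mathcal P(V_\kappa)$, $\kappa^+$ and $\kappa^{++}$ as $V$ does, and $B$ contains a bijection between $\mathcal P(V_\kappa)^V$ and $\kappa^{++}$. So $|B\cap\kappa^{++}|=\kappa^{++}$.

We finish with the usual argument for Jónsson algebras. Choose $\delta\in B\cap\kappa^{++}$ with $|B\cap\delta|=\kappa^+$. A bijection between $\delta$ and $\kappa^+$ in $B$ shows that $B\cap\kappa^+$ is unbounded in $\kappa^+$. As $\kappa\subseteq B$, the set $B\cap\kappa^+$ is transitive, so $\kappa^+\subseteq B$. Then $B\cap\kappa^{++}$ is transitive as well. Thus $\kappa^{++}\subseteq B$, and so $\mathcal P(V_\kappa)^V\subseteq B$. ∎

Let $f$ be tame with respect to $\langle\kappa_n\mid n<\omega\rangle$. For a pair $(l,\tau)\in V_\kappa$, let $\Psi(l,\tau)$ be the value of the name $\tau$ under $g_0\times\dots\times g_l$. By (4.2)(b), there is a $t:\omega\to V_\kappa$ with $f\restriction\kappa_n=\Psi(t(n))$ for all $n$. Choose a name $\dot t$ for $t$, and in $V$ define
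$$y=\{(s,n,v)\in V_\kappa\mid\text{some condition with stem }s\text{ forces }\dot t(n)=v\}.$$
By (4.2)(c), there is at most one such $v$ for each pair $(s,n)$. When there is one, choose a witnessing upper part $F_{s,n}$.

Since $M$ is closed under $\kappa$-sequences and $K$ is generic, the classes $[F_{s,n}]_{\mathcal U}$ have a lower bound in $K$. By normality, there is an upper part $F$ such that $\alpha\in\operatorname{dom}F_{s,n}$ and $F_{s,n}(\alpha)\subseteq F(\alpha)$ whenever $\alpha\in\operatorname{dom}F$, $s\in V_\alpha$ and $F_{s,n}$ is defined. Choose $m_0$ so that $\kappa_m\in\operatorname{dom}F$ and $F(\kappa_m)\in g_{m+1}$ for all $m\ge m_0$.

If $s$ is a fitting stem of length at least $m_0$ and $(s,n,v)\in y$, then $(s,F_{s,n})\in G$ by (4.2)(d), and so $v=t(n)$. By genericity, such a triple exists for each $n$. Choose $r(n)<\omega$ so that one lies in $\bar y(r(n))$.

For $w\in H$, let $\Phi(w,n,m)$ be the unique $v$ such that $(s,n,v)\in w$ for some fitting stem $s$ of length at least $m$, whenever there is a unique such $v$. We have shown that
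$$f(\alpha)=\Psi\big(\Phi(\bar y(r(n)),n,m_0)\big)(\alpha),\qquad\text{where }n=k(\alpha).$$
The functions $\Phi$, $\Psi$, $k$ and the evaluation map do not depend on $f$, and $r\in A_0$. So by Claim 4.4, every sufficiently large $A_\xi$ contains all the tame functions. This contradicts Lemma 2.3. ∎

Theorem 1.6 follows.
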